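\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\title{Double Lie algebroids and the interchange law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem*{vthm}{Voronov's theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{abstract}
We show that two Lie algebroid structures on a manifold form a double
Lie algebroid if and only if their anchors commute and their brackets
obey the interchange law. This extends Voronov's characterization by
commuting homological vector fields: neither a double vector bundle
nor any linearity condition is assumed, and the manifold may be
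modelled on an arbitrary locally convex space.
\end{abstract}

\maketitle

\section*{Introduction}

A double groupoid is, in essence, a set with two groupoid
multiplications obeying the interchange law. The corresponding
infinitesimal notion, Mackenzie's double Lie
algebroid~\cite{M98,M11}, is defined quite differently. One starts
from a double vector bundle whose sides are Lie algebroids. One then
asks that each algebroid be linear in the other direction
(Condition~I), that the anchors be morphisms (Condition~II), and that
two dual bundles form a Lie bialgebroid (Condition~III).
Voronov~\cite{V06,V12} proved that, given Condition~I, the remaining
conditions say that two homological vector fields $Q_1$ and $Q_2$
commute. Further descriptions were obtained by Gracia-Saz, Jotz Lean,
Mackenzie and Mehta~\cite{GJMM}, through representations up to
homotopy, and by Meinrenken and Pike~\cite{MP}, through Weil algebras.

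All these results presuppose a finite-dimensional double vector bundle
satisfying Condition~I. The hypothesis cannot simply be deleted.
Without Condition~I the fields $Q_1$ and $Q_2$ live on different
supermanifolds, and the algebroids in Condition~III do not exist. The
direct approach that works for groupoids has been thought unavailable
because a bracket acts on sections. See \cite[\S1]{V06}, or the
introduction to~\cite{GJMM}, according to which ``there is no
meaningful way in which a Lie algebroid bracket can be said to be a
morphism with respect to another Lie algebroid structure''.

Our purpose is to remove these hypotheses. The value of the bracket of
two sections at a point depends on just one tangent vector to each
section, namely its derivative along the anchor of the other. So the
bracket of a Lie algebroid $E$ is a smooth, partially defined
operation from $TE\times TE$ to $E$. If a manifold $D$ carries two Lie
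algebroid structures, however unrelated, we can therefore write down
the identities
\[
 a_1a_2=a_2a_1,\qquad
 \bigl[[S_{11},S_{21}]_1,[S_{12},S_{22}]_1\bigr]_2=
 \bigl[[S_{11},S_{12}]_2,[S_{21},S_{22}]_2\bigr]_1 ,
\]
where $a_1,a_2$ are the anchors and $S_{ij}\in T^2D$. Our main
statement (Theorem~\ref{thm.main}) is that \textbf{these two
identities hold if and only if $D$ is a double Lie algebroid}. The
double vector bundle, the side algebroids and Condition~I thus pass
from the hypotheses to the conclusion. Once they are known, the
failure of the identities is measured exactly by Voronov's commutator.
The identities are also equivalent to a single requirement in the
manner of Ehresmann: one bracket is a morphism for the other
structure.

The proof uses no duality and no inverse function theorem. It applies
to all locally convex manifolds, including those for which the double
vector bundle turns out not to be locally trivial. As an application,
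we obtain a partial converse to Voronov's observation that
Condition~III implies Condition~II: when the anchors are jointly
injective, Condition~II alone implies everything else
(Theorem~\ref{thm.anchors}).

Encoding a Lie algebroid by tangent vectors is not a new idea. The
zero set of our operation is the canonical relation on $TE$ of
Grabowski and Urba\'nski~\cite{GU}. It appears as an involution
in~\cite{LMM} and is the basis of the involution algebroids of Burke
and MacAdam~\cite{BM,MacAdam}. The work closest to ours is Li-Bland's
thesis~\cite{LB}, where this relation is used to express the
compatibility of a linear Lie algebroid structure on a given double
vector bundle with a second structure. Condition~(b) of
Theorem~\ref{thm.main} is a variant of that idea. What we add is that
the operation, unlike its zero set (Example~\ref{ex.origins}), forces
all the linear compatibility through the two identities above. The use
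of homotheties and vertical lifts for this purpose follows Grabowski
and Rotkiewicz~\cite{GR} and Bursztyn, Cabrera and del
Hoyo~\cite{BCH}. The comparison with Mackenzie's Condition~III is
Voronov's theorem, which we quote and do not reprove.

Section~\ref{sec.mv} recalls Mackenzie's definition and Voronov's
theorem.

Section~\ref{sec.background} introduces the bracket operation and
expresses the commutator of $Q_1$ and $Q_2$ without coordinates.

Section~\ref{sec.main} contains the main statement, which is proved in
Sections~\ref{sec.analysis} and~\ref{sec.ehresmann}.

Section~\ref{sec.appl} treats injective anchors and shows by examples
that no part of the two identities can be omitted.

\subsection*{Terminology and notation}

Except in Section~\ref{sec.mv}, manifolds are modelled on Hausdorff
locally convex spaces and smoothness is that of Michal and Bastiani.
The base of a vector bundle is identified with its zero section. We
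write $h_r$ for the homothety with ratio $r\in\RR$, so that $\pi=h_0$
is the projection.

A tangent vector is written as a \emph{jet} $X(s)$, that is, a curve
modulo $s^2$. An element of $T^2D$ is a jet $S(s,t)$ modulo $s^2$ and
$t^2$. Points are identified with constant jets, and $\p_s,\p_t$
denote derivatives at zero. Smooth maps are applied to jets by
composition, so that $\phi X$ means $T\phi(X)$. Identities between
smooth maps remain true for jets. Two elements of $T^2D$ with the same
restrictions to $s=0$ and to $t=0$ differ, in any chart, by $st\,\e$,
where $\e$ is a well-defined tangent vector at their base point. One
has $\phi(S+st\,\e)=\phi S+st\,T\phi(\e)$. For an index $i\in\{1,2\}$
we put $i'=3-i$.

\section{Double Lie algebroids after Mackenzie and Voronov}
\label{sec.mv}

In this section all manifolds are finite-dimensional. Consider a
double vector bundle
\begin{equation}\label{eq.dvb}
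 \begin{CD} D@>>> B\\ @VVV @VVV\\ A@>>> M \end{CD}
\end{equation}
with core $K$. We call $D\to B$ the first structure and $D\to A$ the
second. By~\cite{GR}, two vector bundle structures on a manifold form
a double vector bundle exactly when their homotheties commute. There
are then \emph{double charts}, with coordinates $x,u,w,z$ of weights
$(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$.

\begin{de}[\cite{M98,M11}]\label{def.mackenzie}
A \emph{double Lie algebroid} is a double vector
bundle~\eqref{eq.dvb} with Lie algebroid structures on its four sides,
subject to the following.
\begin{description}
\item[Condition I] The structure maps of either vector bundle
structure on $D$ are Lie algebroid morphisms for the other structure.
\item[Condition II] The anchors $D\to TB$ and $D\to TA$ are morphisms
from $D\to A$ and $D\to B$ to the tangent prolongations $TB\to TM$ and
$TA\to TM$, respectively.
\item[Condition III] The Lie algebroids $D^{*A}\to K^*$ and
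$D^{*B}\to K^*$, induced on the two duals of $D$, form a Lie
bialgebroid.
\end{description}
\end{de}

\begin{vthm}[\cite{V06}, in the form given in~\cite{V12}]
Condition~I holds if and only if the homological vector fields of
$D\to B$ and $D\to A$ have weights $(1,0)$ and $(0,1)$, and those of
$A$ and $B$ are their restrictions. They then induce fields $Q_1,Q_2$
on the complete parity reversion $\Pi^2D$, and $D$ is a double Lie
algebroid if and only if $[Q_1,Q_2]=0$.
\end{vthm}

A field has weight zero when it is invariant under homotheties. Hence,
for two Lie algebroid structures on a manifold $D$, the existence of
the double vector bundle and of the side algebroids, together with
Condition~I, amounts to the following (compare~\cite{BCH}):
\begin{itemize}
\item[(L)] \emph{Every homothety of either structure is an
endomorphism of the other Lie algebroid.}
\end{itemize}

We fix a sign convention. Let $x,\xi,\eta,z$ be the coordinates on
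$\Pi^2D$ corresponding to $x,u,w,z$. We let functions $f,g$ of weights
$(k,l)$ and $(m,n)$ commute up to the sign $(-1)^{km+ln}$. The
transition functions of $\Pi^2D$ are then those of $D$, and Voronov's
condition reads $Q_1Q_2=Q_2Q_1$. The usual super convention is
recovered by replacing the product $fg$ by $(-1)^{lm}fg$, and $Q_2f$
by $(-1)^kQ_2f$.

\section{Brackets and commutators: some preparation}
\label{sec.background}

\subsection{The bracket as an operation}

Let $E$ be a Lie algebroid. We regard its anchor as a map
$a\colon E\to TE$ with values tangent to the zero section; the base
point of $a(e)$ is $\pi e$. In a trivialization over a chart, the
bracket of local sections has the form
\[
 [e,e']=de'(ae)-de(ae')+c(e,e'),
\]
where $c=c_x(e,e')$ is smooth, and is bilinear and skew in $e,e'$. For
finite rank this is automatic. In general we make it part of the
definition (such algebroids are called first-order in~\cite{Sh}),
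since it is needed to write the homological field
$Qx=a(\xi)$, $Q\xi=-\frac12c(\xi,\xi)$. A \emph{morphism}
$E\to\tilde E$ is a vector bundle map
$(x,e)\mapsto(\varphi(x),L_xe)$ that commutes with the anchors and
satisfies
\begin{equation}\label{eq.morphism}
 L\,c(e,e')=\tilde c(Le,Le')+dL(ae)\,e'-dL(ae')\,e .
\end{equation}
This says that it relates the homological fields~\cite{Va}.

\begin{de}
Tangent vectors $X,X'\in TE$ with base points $e,e'$ are
\emph{composable} if
\[
 \pi X=a(e'),\qquad \pi X'=a(e).
\]
In a trivialization we then have $X=(x+s\,ae',\,e+s\dot e)$ and
$X'=(x+s\,ae,\,e'+s\dot e')$, and we define their \emph{bracket} by
\begin{equation}\label{eq.bracket}
 [X,X']=\bigl(x,\ \dot e'-\dot e+c_x(e,e')\bigr)\in E .
\end{equation}
A map \emph{preserves the bracket} if it takes composable pairs to
composable pairs and commutes with this operation.
\end{de}

A bundle map commuting with the anchors replaces $\dot e$ by
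$L\dot e+dL(ae')e$ and $\dot e'$ by $L\dot e'+dL(ae)e'$. So it
preserves~\eqref{eq.bracket} exactly when~\eqref{eq.morphism} holds.
In particular, \eqref{eq.bracket} does not depend on the
trivialization. The composable pairs form a closed submanifold
$P\subset TE\times TE$, with free coordinates
$x,e,e',\dot e,\dot e'$.

Two special cases will be used constantly. Call $X$ \emph{admissible}
if it is composable with itself. There is an admissible vector at
every point, and
\begin{equation}\label{eq.xx}
 [X,X]=\pi X(0).
\end{equation}
Next, let $\lambda e\in TE$ be the jet $h_se$, the \emph{vertical
lift} of $e$. The map $\lambda$ is a diffeomorphism onto the
submanifold of jets satisfying $\pi X(s)=X(0)$. The constant jet
$\pi e$ is composable with $\lambda e$, and
\begin{equation}\label{eq.lift}
 [\pi e,\lambda e]=e .
\end{equation}

\begin{lem}\label{lem.morphism}
A smooth map $\phi\colon E\to\tilde E$ is a Lie algebroid morphism if
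and only if it preserves the bracket.
\end{lem}

\begin{proof}
Suppose that $\phi$ preserves the bracket. By~\eqref{eq.xx},
$\phi\pi=\tilde\pi\phi$. If $X$ is admissible at $e$, then $\phi X$ is
admissible, so $\tilde a(\phi e)=\tilde\pi\phi X=\phi\,a(e)$. The jet
$\phi\lambda e$ lies in the image of $\tilde\lambda$, and
\eqref{eq.lift} shows that it equals $\tilde\lambda\phi e$. Thus on
each fiber $\phi$ coincides with its derivative at zero, and so is
linear. For bundle maps commuting with the anchors, the equivalence
was noted above.
\end{proof}

The anchor and the bracket can be applied to arguments that are
themselves jets in a further variable. The resulting operations are
those of the tangent prolongation of $E$.

Cartan's formulas for $Q$ can be written in the same terms. For a
function $f$ on $E$, homogeneous of degree $0$ or $1$ respectively,
they are
\begin{align}
 Qf(e)&=\p_sf(ae),\label{eq.c0}\\
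 Qf(e,e')&=\p_sf(X')-\p_sf(X)-f([X,X']).\label{eq.c1}
\end{align}
Here $X,X'$ is any composable pair at $e,e'$. The choice does not
matter: $f$ is linear on the fibers, so $\dot e$ and $\dot e'$ cancel.

\subsection{The commutator without double charts}

From now on $D$ is a manifold with two Lie algebroid structures, the
first over $B$ and the second over $A$. Their structure maps are
denoted by $h^1_r,\pi_1,a_1,\lambda_1,[\ ,\ ]_1$ and
$h^2_r,\pi_2,a_2,\lambda_2,[\ ,\ ]_2$. \emph{The operations of the
first structure always use the variable $s$, and those of the second
the variable $t$.} The other variable is then a parameter. For
instance, $a_1a_2(d)$ and $a_2a_1(d)$ are jets in $(s,t)$.

An \emph{array} is a $2\times2$ matrix $(d_{ij})$ of points of $D$
with $\pi_1d_{1j}=\pi_1d_{2j}$ and $\pi_2d_{i1}=\pi_2d_{i2}$. Its
columns lie in $D\times_BD$ and its rows in $D\times_AD$. An
\emph{$s$-extension} of the array is a family of jets $X_{ij}(s)$ at
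the points $d_{ij}$ such that the columns are $1$-composable and
$\pi_2X_{i1}=\pi_2X_{i2}$. A \emph{$t$-extension} is defined
symmetrically.

In the rest of this section we assume (L). Then the homotheties
commute, each projection is an endomorphism of the other structure,
and
\begin{equation}\label{eq.first}
 \pi_1\pi_2=\pi_2\pi_1,\qquad \pi_1a_2=a_2\pi_1,\qquad
 \pi_2a_1=a_1\pi_2 .
\end{equation}
Put $M=\pi_1\pi_2(D)$. In infinite dimensions double charts need not
exist (Example~\ref{ex.frechet}), and we use the next lemma in their
place.

\begin{lem}\label{lem.lifting}
\textup{(i)} Let $d\in D$, and let $\alpha\in T_{\pi_2d}A$ and
$\beta\in T_{\pi_1d}B$ satisfy $\pi_1\alpha=\pi_2\beta$. Then there is
$X\in T_dD$ with $\pi_2X=\alpha$ and $\pi_1X=\beta$.

\textup{(ii)} Every array has an $s$-extension and a $t$-extension.
\end{lem}

\begin{proof}
First let $p\in A$ and $q\in B$ satisfy $\pi_1p=\pi_2q$. Choose
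$Z\in T_qD$ with $\pi_2Z=\lambda_1p$. The vector $Z-T\pi_1(Z)$ is
killed by $T\pi_1$, so it equals $\lambda_1e$ for some $e$ with
$\pi_1e=q$. Applying $T\pi_2$ gives $\lambda_1\pi_2e=\lambda_1p$. Thus
$e$ projects to both $p$ and $q$.

For (i), take any $X'\in T_dD$ over $\alpha$. The vector
$\beta-T\pi_1(X')$ is killed by $T\pi_2$. So it is the velocity of a
line $\pi_1d+tq$ in a fiber of the second structure. It is also fixed
by $T\pi_1$, and $\pi_1$ is linear on that fiber, so $q\in B$. Choose
$e$ projecting to $\pi_2d$ and $q$, and add to $X'$ the velocity of
the line $d+te$.

For (ii), choose a $1$-composable pair $X_{11},X_{21}$ over the first
column. Then obtain $X_{i2}$ from (i), with $\alpha=\pi_2X_{i1}$ and
$\beta=a_1(d_{i'2})$. This is possible because
$\pi_1\alpha=a_1(\pi_2d_{i'1})=a_1(\pi_2d_{i'2})=\pi_2\beta$. The
other case is symmetric.
\end{proof}

Let $k,l\in\{0,1\}$. A \emph{coordinate function of weight $(k,l)$} is
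a smooth real function on a set $(\pi_1\pi_2)^{-1}(U)$, with $U$ open
in $D$, that is homogeneous of degree $k$ for $h^1$ and of degree $l$
for $h^2$. It factors through $\pi_2$ if $l=0$ and vanishes on $A$ if
$l=1$; similarly for $k$.

\emph{Coordinate functions separate points, and jets, lying over the
same point of $M$.} Indeed, let $\phi$ be a continuous linear
functional in a chart around that point. The four coefficients of the
jet $\phi(h^1_sh^2_td)$ are coordinate functions of $d$. As $\phi$
varies they determine $\lambda_1\lambda_2d$, and $\lambda_1\lambda_2$
is injective on points and on jets.

Let $f$ have weight $(k,l)$. Formulas~\eqref{eq.c0}
and~\eqref{eq.c1} define $Q_2f$ as a function on $D$ if $l=0$, and on
$D\times_AD$ if $l=1$. By (L) it has degree $k$ for $h^1$. The
operations of the first structure act componentwise on $D\times_AD$,
so the same formulas define $Q_1Q_2f$. When $k=l=1$,
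formula~\eqref{eq.c1} calls for a composable pair tangent to
$D\times_AD$. This is an $s$-extension of an array, and it exists by
Lemma~\ref{lem.lifting}. The choice again does not matter, since the
fibers of $\pi_1\times\pi_1$ in $D\times_AD$ are vector spaces on
which $Q_2f$ is linear. We define $Q_2Q_1f$ symmetrically and put
\[
 Rf=Q_1Q_2f-Q_2Q_1f .
\]
This is a function of a point, a column, a row or an array, according
as the weight of $f$ is $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$.

\begin{de}\label{def.commute}
The fields $Q_1$ and $Q_2$ \emph{commute} if $Rf=0$ for every
coordinate function $f$.
\end{de}

\begin{prop}\label{prop.compare}
In finite dimensions this is Voronov's condition $[Q_1,Q_2]=0$ on
$\Pi^2D$.
\end{prop}

\begin{proof}
Work in a double chart. To polarize a function on $\Pi^2D$ of weight
$(m,n)$, substitute
\[
 \xi=\sum u_i\sigma_i,\qquad \eta=\sum w_j\tau_j,\qquad
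 z=\sum z_{ij}\sigma_i\tau_j ,
\]
with auxiliary variables $\sigma_i$ of weight $(1,0)$ and $\tau_j$ of
weight $(0,1)$, and take the coefficient of
$\sigma_1\cdots\sigma_m\tau_1\cdots\tau_n$. We need only $m,n\le2$. No
information is lost. In weight $(2,2)$ the coefficients of
$\xi\xi\eta\eta$, $\xi\eta z$ and $zz$ are recovered by keeping only
$u_1,u_2,w_1,w_2$, only $u_1,w_1,z_{22}$, and only $z_{11},z_{22}$,
respectively. Lower weights are treated in the same way. For
$m,n\le1$ we get precisely the coordinate functions.

Since $Q_1$ is linear in $(\eta,z)$, polarization in the $\tau_j$
turns it into the homological field of the componentwise first
structure on $A$, $D$ or $D\times_AD$, for $n=0,1,2$. Polarization in
the $\sigma_i$ then gives~\eqref{eq.c0} and~\eqref{eq.c1}. The same
holds for $Q_2$. Hence $Rf$ is the polarization of
$(Q_1Q_2-Q_2Q_1)f$, and a vector field vanishes exactly when it kills
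the coordinates.
\end{proof}

\section{Main statement}\label{sec.main}

We return to two arbitrary Lie algebroid structures on $D$. No
relation is assumed even between the underlying vector bundles.

\begin{de}
The \emph{anchors commute} if
\begin{equation}\label{eq.A}
 a_1a_2=a_2a_1
\end{equation}
as maps $D\to T^2D$. A \emph{square} is a $2\times2$ matrix of jets
$S_{ij}(s,t)$ whose columns are $1$-composable and whose rows are
$2$-composable. The brackets obey the \emph{interchange law} if, for
every square, both sides of
\begin{equation}\label{eq.B}
 \bigl[[S_{11},S_{21}]_1,[S_{12},S_{22}]_1\bigr]_2=
 \bigl[[S_{11},S_{12}]_2,[S_{21},S_{22}]_2\bigr]_1
\end{equation}
are defined and they are equal.
\end{de}

Thus a square is a matrix for which the four inner brackets exist,
just as for double groupoids. Explicitly, the requirement is
\begin{equation}\label{eq.square}
 \pi_1S_{ij}=a_1\bigl(S_{i'j}(0,t)\bigr),\qquad
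 \pi_2S_{ij}=a_2\bigl(S_{ij'}(s,0)\bigr).
\end{equation}
The base points of a square form an array. Let
$P_1\subset TD\times TD$ be the manifold of $1$-composable pairs.

\begin{thm}\label{thm.main}
For two Lie algebroid structures on a locally convex manifold $D$, the
following are equivalent.
\begin{itemize}
\item[(a)] The anchors commute and the brackets obey the interchange
law.
\item[(b)] With respect to the second structure and its tangent
prolongation, $P_1$ is a subalgebroid of $TD\times TD$ and
$[\ ,\ ]_1\colon P_1\to D$ is a morphism.
\item[(c)] Condition \textup{(L)} holds, and $Q_1$ and $Q_2$ commute.
\end{itemize}
If $D$ is finite-dimensional, they are also equivalent to:
\begin{itemize}
\item[(d)] The two structures make $D$ a double vector bundle and,
with their restrictions to the sides, a double Lie algebroid in
Mackenzie's sense.
\end{itemize}
\end{thm}

In finite dimensions the terms in (b) have their usual meaning; the
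general definitions are given in Section~\ref{sec.ehresmann}. The
equivalence of (c) and (d) follows from Section~\ref{sec.mv} and
Proposition~\ref{prop.compare}. We prove (a)$\Leftrightarrow$(c) in
the next section and (a)$\Leftrightarrow$(b) in the one after it.

\section{Analysis of the interchange law}\label{sec.analysis}

\subsection{Linearity}

The interchange law speaks only about squares, and for unrelated
structures squares may be scarce. The main point in the following
proof is to construct enough of them.

\begin{prop}\label{prop.linear}
Condition \textup{(a)} implies \textup{(L)}.
\end{prop}

\begin{proof}
Setting $s$, $t$ or both equal to zero in~\eqref{eq.A}
gives~\eqref{eq.first}. Write $\lambda=\lambda_1$. For a jet $X(t)$ we
have $\lambda X=h^1_sX(t)$, and the jets $S$ of this form are exactly
those satisfying $\pi_1S(s,t)=S(0,t)$.

\emph{Step 1. If $\lambda X_1,\lambda X_2$ are $2$-composable, then so
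are $X_1,X_2$, and}
\begin{equation}\label{eq.step}
 \lambda[X_1,X_2]_2=[\lambda X_1,\lambda X_2]_2 .
\end{equation}
Setting $s=0$ shows that $\pi_1X_1,\pi_1X_2$ are $2$-composable. Hence
\[
 \begin{pmatrix}\pi_1X_1&\pi_1X_2\\
 \lambda X_1&\lambda X_2\end{pmatrix}
\]
is a square, and by~\eqref{eq.lift} the brackets of its columns are
$X_1$ and $X_2$. Put $V(s)=[\lambda X_1,\lambda X_2]_2$ and $b=V(0)$.
The bracket of the first row is the constant jet $b$. By the
interchange law,
\[
 [X_1,X_2]_2=[b,V]_1 ,
\]
both sides being defined. The same argument applies to $\pi_1X_j$ in
place of $X_j$, since $\lambda\pi_1X_j=\pi_1X_j$. It gives
$b=[b,b]_1=\pi_1b$. Thus $b\in B$, and $a_1(b)$ is the constant jet
$b$. Composability of $b$ and $V$ now says that $\pi_1V=V(0)$. So $V$
is a vertical lift, and $V=\lambda[b,V]_1$ by~\eqref{eq.lift}. This
is~\eqref{eq.step}.

\emph{Step 2. At every $d\in D$ there is a jet $X(t)$ such that
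$\lambda X$ is $2$-admissible.}
Put $b=\pi_1d$. Apply $\pi_1$ to a $2$-admissible vector at $b$.
By~\eqref{eq.first}, the result is a jet $Z(t)$ at $b$ with $\pi_1Z=Z$
and $\pi_2Z=a_2(b)$. Using a trivialization of the second bundle,
choose $S(s,t)$ with
\[
 S(s,0)=\lambda d,\qquad S(0,t)=Z,\qquad \pi_2S=a_2(\lambda d).
\]
These requirements are consistent, because $a_2(\lambda d)$ restricts
to $\pi_2\lambda d$ at $t=0$ and to $a_2(b)$ at $s=0$.

Regard $Z$ as constant in $s$. Then $\pi_1S$ and $Z$ agree at $s=0$
and at $t=0$, so $\pi_1S=Z+st\,\e$ with $\e\in T_bD$. Applying $\pi_1$
gives $T\pi_1(\e)=\e$. Moreover,
\[
 \pi_2\pi_1S=\pi_1a_2(\lambda d)=a_2(\pi_1\lambda d)=a_2(b)=\pi_2Z ,
\]
so $T\pi_2(\e)=0$. Therefore $S'=S-st\,\e$ meets the same three
requirements, and in addition $\pi_1S'=Z=S'(0,t)$. Hence
$S'=\lambda X$ with $X(0)=d$, and $S'$ is $2$-admissible.

\emph{Step 3. The map $\lambda$ preserves the second bracket.}
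Apply Step~1 to $X_1=X_2=X$, with $X$ from Step~2. We find that $X$ is
$2$-admissible and, by~\eqref{eq.xx}, that
$\lambda\pi_2d=\pi_2\lambda d$. This holds for all $d$, hence also for
jets. Consequently
\[
 \lambda\,a_2(d)=\lambda\pi_2X=\pi_2\lambda X=a_2(\lambda d).
\]
So $\lambda$ takes every $2$-composable pair to a $2$-composable pair,
and \eqref{eq.step} applies to all such pairs.

\emph{Step 4.} For $r\in\RR$ let $m_r$ be the substitution
$s\mapsto rs$ in jets. It commutes with the operations of the second
structure, and $\lambda h^1_r=m_r\lambda$. Let $X_1,X_2$ be
$2$-composable. By Step~3 so are the jets
$\lambda h^1_rX_j=m_r\lambda X_j$. By Step~1 so are the $h^1_rX_j$,
and
\[
 \lambda[h^1_rX_1,h^1_rX_2]_2=m_r\lambda[X_1,X_2]_2
 =\lambda h^1_r[X_1,X_2]_2 .
\]
As $\lambda$ is injective, $h^1_r$ preserves the second bracket. By
Lemma~\ref{lem.morphism} it is an endomorphism of the second
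algebroid. Condition~(a) is symmetric in the two structures, so the
same holds with their roles exchanged.
\end{proof}

\subsection{The defect of the law}

\begin{prop}\label{prop.defect}
Assume \textup{(L)}.
\begin{itemize}
\item[(i)] The anchors commute if and only if $Rf=0$ for all $f$ of
weight $(0,0)$.
\item[(ii)] Let $S$ be a square over an array $d$. The left side
of~\eqref{eq.B} is defined if and only if $Rf$ vanishes on both
columns of $d$ for all $f$ of weight $(1,0)$. The right side is
defined if and only if $Rf$ vanishes on both rows of $d$ for all $f$
of weight $(0,1)$.
\item[(iii)] If both sides are defined, they have the same projections
to $A$ and to $B$, and for $f$ of weight $(1,1)$,
\[
 f(\text{left side})-f(\text{right side})=Rf(d).
\]
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $e\in D$. By~\eqref{eq.first}, the jets $a_2a_1e$ and
$a_1a_2e$ are fixed by $\pi_1$ and $\pi_2$, and they agree at $s=0$
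and at $t=0$. So they are equal exactly when
$\p_s\p_t\bigl(f(a_2a_1e)-f(a_1a_2e)\bigr)$ vanishes for all $f$ of
weight $(0,0)$. By~\eqref{eq.c0} this expression is $Rf(e)$.

(ii) Put $W_j(t)=[S_{1j},S_{2j}]_1$ and $V_i(s)=[S_{i1},S_{i2}]_2$. We
must compare the vectors $\pi_2W_j$ and $a_2(W_{j'}(0))$, both tangent
to $A$. Since $\pi_2$ preserves the first bracket and
$\pi_2S_{ij}(s,0)=\pi_2V_i$, we have
\begin{equation}\label{eq.proj}
 \pi_2W_1(0)=[\pi_2V_1,\pi_2V_2]_1=\pi_2W_2(0).
\end{equation}
So the two vectors have the same base point. They also have the same
image under $\pi_1$:
\[
 \pi_1\pi_2W_j=\pi_1\pi_2S_{1j}(0,t)=a_2(\pi_1d_{1j'})
 =\pi_1a_2(W_{j'}(0)).
\]
It remains to compare them on functions $f$ of weight $(1,0)$.

For any $f$ of degree $1$ for $h^1$, formula~\eqref{eq.c1} gives the
identity of $t$-jets
\begin{equation}\label{eq.fw}
 f(W_j)=\p_sf(S_{2j})-\p_sf(S_{1j})
 -Q_1f\bigl(S_{1j}(0,t),S_{2j}(0,t)\bigr).
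\end{equation}
If $f$ has weight $(1,0)$, then $f$ and $Q_1f$ factor through $\pi_2$.
By~\eqref{eq.square} we may thus replace $S_{ij}$ on the right by
$a_2(S_{ij'}(s,0))$. Differentiating in $t$, and then
applying~\eqref{eq.c1} to $Q_2f$, we obtain
\begin{align*}
 \p_tf(W_j)
 &=\p_sQ_2f(S_{2j'}(s,0))-\p_sQ_2f(S_{1j'}(s,0))
   -Q_2Q_1f(d_{1j'},d_{2j'})\\
 &=Q_2f(W_{j'}(0))+Rf(d_{1j'},d_{2j'}).
\end{align*}
The left side is the derivative of $f$ along $\pi_2W_j$, and
$Q_2f(W_{j'}(0))$ is its derivative along $a_2(W_{j'}(0))$. This
proves the first assertion. The second is symmetric.

(iii) By~\eqref{eq.proj}, $[W_1,W_2]_2$ and $[V_1,V_2]_1$ have the
same image under $\pi_2$, and symmetrically under $\pi_1$. Let $f$
have weight $(1,1)$. By~\eqref{eq.c1},
\[
 f([W_1,W_2]_2)=\p_tf(W_2)-\p_tf(W_1)-Q_2f(W_1(0),W_2(0)).
\]
The jets $S_{ij}(s,0)$ form an $s$-extension of $d$, so the definition
of $Q_1Q_2f$ gives
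\[
 Q_2f(W_1(0),W_2(0))
 =\sum_i(-1)^i\,\p_sQ_2f\bigl(S_{i1}(s,0),S_{i2}(s,0)\bigr)
  -Q_1Q_2f(d).
\]
Together with~\eqref{eq.fw}, this yields
\begin{align*}
 f([W_1,W_2]_2)=Q_1Q_2f(d)
 &+\sum_{i,j}(-1)^{i+j}\,\p_s\p_tf(S_{ij})\\
 &-\sum_j(-1)^j\,\p_tQ_1f\bigl(S_{1j}(0,t),S_{2j}(0,t)\bigr)\\
 &-\sum_i(-1)^i\,\p_sQ_2f\bigl(S_{i1}(s,0),S_{i2}(s,0)\bigr).
\end{align*}
The total of the three sums is symmetric in the two structures. Hence
$f([V_1,V_2]_1)$ is given by the same formula with $Q_2Q_1f(d)$ as its
first term, and we subtract.
\end{proof}

\begin{rem}\label{rem.chart}
In a double chart, the proof shows that it suffices to take for $f$
the coordinates of the stated weight. The nine equations into which
$[Q_1,Q_2]=0$ unfolds in~\cite{V06} then fall into three groups. Two
say that the anchors commute, four that both sides of~\eqref{eq.B} are
defined, and three that the sides are equal.
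\end{rem}

\subsection{Existence of squares, and the equivalence of (a) and (c)}

\begin{lem}\label{lem.squares}
Assume \textup{(L)} and~\eqref{eq.A}. For every $s$-extension
$(X_{ij})$ of an array $d$, there is a square with
$S_{ij}(s,0)=X_{ij}$.
\end{lem}

\begin{proof}
Choose a $t$-extension $(Y_{ij})$ of $d$, and any jets $S_{ij}$ with
restrictions $X_{ij}$ and $Y_{ij}$. Equations~\eqref{eq.square} then
hold at $s=0$ and at $t=0$. So for fixed $i,j$,
\[
 a_1(Y_{i'j})=\pi_1S_{ij}+st\,\beta,\qquad
 a_2(X_{ij'})=\pi_2S_{ij}+st\,\alpha ,
\]
with $\beta$ tangent to $B$ and $\alpha$ tangent to $A$. Now
\[
 \pi_2a_1(Y_{i'j})=a_1a_2(d_{i'j'})=a_2a_1(d_{i'j'})
 =\pi_1a_2(X_{ij'}),
\]
whence $\pi_2\beta=\pi_1\alpha$. By Lemma~\ref{lem.lifting}(i) some
vector $\e$ at $d_{ij}$ projects to both $\alpha$ and $\beta$. Replace
$S_{ij}$ by $S_{ij}+st\,\e$.
\end{proof}

Condition (c) implies (a) by Proposition~\ref{prop.defect}, because
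coordinate functions separate points. Conversely, assume (a). Then (L)
holds by Proposition~\ref{prop.linear}. By Lemmas~\ref{lem.lifting}
and~\ref{lem.squares}, there is a square over every array. Every
column or row occurs in an array, since it can be repeated.
Proposition~\ref{prop.defect} now gives $Rf=0$ in all four weights.
This proves (a)$\Leftrightarrow$(c).

\section{The Ehresmann picture}\label{sec.ehresmann}

Call a closed submanifold $F$ of a Lie algebroid $E$ a
\emph{subalgebroid} if
\begin{enumerate}
\item[(S1)] $F$ is invariant under homotheties;
\item[(S2)] at each point of $F$ there is an admissible vector tangent
to $F$;
\item[(S3)] the bracket of a composable pair tangent to $F$ lies in
$F$.
\end{enumerate}
A \emph{morphism} from $F$ to a Lie algebroid is a smooth map
preserving the bracket. In finite dimensions these are the usual
notions. Indeed, (S1) says that $F$ is a subbundle over a submanifold
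$N$~\cite{GR}, (S2) says that $a(F)\subset TN$, and (S3) is closure
under the bracket of sections. Morphisms are covered by
Lemma~\ref{lem.morphism}.

Now take $F=P_1$ and $E=TD\times TD$, with the prolonged second
structure. A composable pair tangent to $P_1$ is precisely a square,
read column by column. Condition (S3) says that the right side
of~\eqref{eq.B} is defined. That $[\ ,\ ]_1$ is a morphism says that
the left side is defined and equal to it. Therefore \emph{condition
\textup{(b)} is the interchange law together with \textup{(S1)} and
\textup{(S2)} for $P_1$}.

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)}]
We know that (L) holds, and it gives (S1). For $(X_1,X_2)\in P_1$,
apply Lemma~\ref{lem.squares} to $X_{ij}=X_i$. The first column of the
resulting square is a $2$-admissible vector tangent to $P_1$ at
$(X_1,X_2)$. This gives (S2).
\end{proof}

\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(a)}]
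We must show that the anchors commute. Let $d\in D$ and let $X$ be
$1$-admissible at $d$. The $2$-admissible vectors tangent to $P_1$ at
$(X,X)$ form a non-empty affine space, invariant under the exchange of
the two factors. By averaging, it contains a vector $(S,S)$. Thus
\begin{equation}\label{eq.both}
 \pi_1S=a_1(S(0,t)),\qquad \pi_2S=a_2(S(s,0)),\qquad S(0,0)=d .
\end{equation}
Apply the interchange law to the square with all four entries equal to
$S$. By~\eqref{eq.xx} it reads $\pi_2\pi_1d=\pi_1\pi_2d$, so the
projections commute. It also says that $\pi_1S(0,t)$ is
$2$-admissible, whence
\[
 a_2(\pi_1d)=\pi_2\pi_1S(0,t)=\pi_1a_2(d).
\]
Symmetrically $a_1\pi_2=\pi_2a_1$. These identities hold for all $d$,
hence for jets. Therefore
\[
 a_2a_1(d)=a_2(\pi_1S(s,0))=\pi_1a_2(S(s,0))=\pi_1\pi_2S ,
\]
and likewise $a_1a_2(d)=\pi_2\pi_1S$.
\end{proof}

The proof of Theorem~\ref{thm.main} is complete.

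\begin{rem}
The last argument shows that~\eqref{eq.A} serves only to keep the
interchange law from being vacuous. It may be replaced by the
existence, at every point, of a jet satisfying~\eqref{eq.both}. If
$(\pi_1,\pi_2)\colon D\to B\times A$ has surjective differential, such
jets always exist: choose admissible $S(s,0)$ and $S(0,t)$, and
correct the coefficient of $st$. In that case the interchange law
alone characterizes double Lie algebroids.
\end{rem}

\section{Applications and examples}\label{sec.appl}

\subsection{Injective anchors}

Mackenzie's Condition~II can be stated for two unrelated structures if
the anchors are regarded as maps into $TD$:
\begin{itemize}
\item[(II)] \emph{The anchor $D\to TD$ of either structure is a
morphism from the other algebroid to its tangent prolongation.}
\end{itemize}

\begin{thm}\label{thm.anchors}
The conditions of Theorem~\ref{thm.main} imply \textup{(II)}.
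Conversely, if the map $(a_1,a_2)\colon D\to TD\times TD$ is
injective, then \textup{(II)} alone implies these conditions.
\end{thm}

For a double vector bundle satisfying Condition~I, the hypothesis says
that the map $K\to A\oplus B$ induced by the anchors is injective.

\begin{proof}
Assume the conditions of Theorem~\ref{thm.main}. Let $(S_1,S_2)$ be a
$2$-admissible vector tangent to $P_1$ at $(X_1,X_2)$. By (b),
$[S_1,S_2]_1$ is $2$-admissible. Since $\pi_2$ preserves the first
bracket,
\[
 [a_2X_1,a_2X_2]_1=[\pi_2S_1,\pi_2S_2]_1=\pi_2[S_1,S_2]_1
 =a_2[X_1,X_2]_1 .
\]
Lemma~\ref{lem.morphism} and symmetry give (II).

Now assume (II). A morphism commutes with anchors, so~\eqref{eq.A}
holds. Setting $t=0$ shows that $\pi_2$, like $a_2$, preserves the
first bracket. For a square with column brackets $W_j$ we therefore
have
\[
 \pi_2W_j=\bigl[a_2S_{1j'}(s,0),\,a_2S_{2j'}(s,0)\bigr]_1
 =a_2(W_{j'}(0)).
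\]
So the left side of~\eqref{eq.B} is defined, and by symmetry so is the
right side.

Give $TD$ two structures: the prolongation of the first structure of
$D$, and the standard structure of a tangent bundle. These obey the
interchange law. To see this, write points of $TD$ as jets in a third
variable $r$. In a chart, the standard bracket of jets $y_1(r,t)$ and
$y_2(r,t)$ is $y_1(0,0)+r\,\p_r\p_t(y_2-y_1)$. Applied to pairs of
entries, with $s$ as a parameter, it is the standard bracket for the
manifold $TD\times TD$. Hence a square in $TD$ is a composable pair
for the tangent algebroid of $P_1$. The law says that the tangent maps
of the inclusion $P_1\to TD\times TD$ and of
$[\ ,\ ]_1\colon P_1\to D$ preserve brackets, as every tangent map
does.

The map $a_2\colon D\to TD$ preserves the first bracket by (II). It
preserves the second because an anchor is a morphism to the tangent
algebroid. So the two sides of~\eqref{eq.B} in $D$ have the same image
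under $a_2$, and by symmetry under $a_1$. By injectivity they are
equal.
\end{proof}

\subsection{Independence of the axioms}

In the next three examples (L) holds, and the assertions follow from
Proposition~\ref{prop.defect}, Remark~\ref{rem.chart} and
Lemma~\ref{lem.squares}. Values of $Q_1$ and $Q_2$ on coordinates are
zero unless stated.

\begin{ex}
Let $M=\RR$ and $K=0$, with sides of rank one, and put $Q_1x=\xi$,
$Q_2x=x\eta$. Then $R\xi=R\eta=0$ but $Rx\ne0$. The interchange law
holds, and the anchors do not commute.
\end{ex}

\begin{ex}
Let $M$ be a point, $A=\RR^2$, $B=\RR$, $K=0$, and put
$Q_1\xi^2=\xi^1\xi^2$, $Q_2\xi^1=\eta\xi^1$. The anchors commute, and
\eqref{eq.B} holds whenever both sides are defined. Since
$R\xi^2\ne0$, the left side is undefined for some squares.
\end{ex}

\begin{ex}
Let $M$ be a point, $A=B=\RR$, $K=\RR^2$, and put $Q_1z=\xi\,C_1z$,
$Q_2z=\eta\,C_2z$ with non-commuting matrices $C_1,C_2$. The anchors
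vanish, (II) holds, and both sides of~\eqref{eq.B} are always defined.
They are not always equal, since $Rz\ne0$. In particular, injectivity
cannot be dropped from Theorem~\ref{thm.anchors}.
\end{ex}

The bracket operation also cannot be replaced by the canonical
relation.

\begin{ex}\label{ex.origins}
Make the affine line $D=\RR$ an abelian Lie algebra in two ways, with
origins $0$ and $1$. For both structures, the canonical relation
$\{[X,X']=0\}$ consists of the pairs of vectors with equal velocities.
It is a subalgebra of $TD\times TD$ for either structure. Yet $D$ is
not a double vector bundle. The interchange law detects this on
constant jets, where its two sides are the two origins.
\end{ex}

\subsection{A double Lie algebroid without double charts}

Our last example shows that Theorem~\ref{thm.main} covers objects
inaccessible to a calculation in the coordinates $x,u,w,z$. It uses a
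family of projectors of a kind familiar from polyfold
theory~\cite{HWZ}.

\begin{ex}\label{ex.frechet}
Let $\mathcal S$ be the Schwartz space of the line, and let $\gamma$
be a smooth compactly supported function with $\int\gamma^2=1$. For
$x>0$ put $\gamma_x=\gamma(\,\cdot-1/x)$ and
$p_xy=(\int y\gamma_x)\,\gamma_x$. For $x\le0$ put $p_x=0$. As
$x\to0$, each seminorm of each $x$-derivative of $p_xy$ is bounded,
for every $n$, by $|x|^n$ times a seminorm of $y$. Hence
$(x,y)\mapsto p_xy$ is smooth.

On $D=\RR\times\mathcal S\times\mathcal S$ take as the first structure
the trivial bundle $(x,y,e)\mapsto(x,y)$, with zero anchor and $c=0$.
Take as the second its image under the involution
\[
 (x,y,e)\mapsto\bigl(x,\ y+p_x(e-y),\ e+p_x(y-e)\bigr).
\]
The components $(1-p_x)y$, $p_xe$, $p_xy$, $(1-p_x)e$ have weights
$(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, and the homotheties of each
structure are linear for the other. Since $Q_1=Q_2=0$, condition (c)
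holds, and with it (a) and (b). But the fiber of $A\to M$ is the image
of $p_x$, whose dimension jumps from $0$ to $1$ at $x=0$.
\end{ex}

\end{document}
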